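\documentclass[12pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\cov}{cov}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tle}{\trianglelefteq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Min--Max Theorem for String Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a word has $k$ factors such that occurrences of different ones never overlap, then each of its string attractors has at least $k$ positions. We show that this lower bound is optimal up to an absolute constant factor, for every word over every alphabet.

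We then characterize the infinite words whose prefixes have string attractors of bounded size. The best bound is, up to a constant factor, the largest size of a set of factors in which no member contains another and each member covers a position missed by the rest. The bound is finite if and only if the factors $aub$, with $ub$ left special and $au$ right special, form finitely many chains in the factor order.
\end{abstract}

\section{Introduction}

A {\it string attractor\/} of a finite word $w$, as defined by Kempa and Prezza \cite{KP}, is a set of positions of $w$ that meets some occurrence of each nonempty factor. We write $\gamma(w)$ for the least size of one. For example, with positions numbered from $0$, the set $\{0,2,3\}$ is an attractor of {\tt banana}. Two positions cannot suffice, because occurrences of the factors {\tt a}, {\tt b} and {\tt n} never overlap.

Computing $\gamma$ is NP-hard \cite{KP}, and there are two standard ways to bound it from below. The first counts factors: if $w$ has $d$ distinct factors of length $m$, then $\gamma(w)\geq d/m$ \cite{CEKNP}. For words of length $n$ this can be too small by a factor of order $\log n$ \cite{KNP}. The second is the one we used for {\tt banana}. Call a set of factors a {\it packing\/} if occurrences of different members never overlap, and let $\nu(w)$ be the largest size of a packing. Then $\gamma(w)\geq\nu(w)$. Mantaci et al.\ \cite{MRRRS} argued this way for particular words. Schaeffer and Shallit \cite{SS} proved that the length-$n$ prefixes of a $k$-automatic sequence have $\gamma=\Theta(1)$ or $\gamma=\Theta(\log n)$, and in the second case their lower bound is a packing. So for each such sequence, packings give the true order of growth.

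In this paper we show that packings give the true order for all words:
$$\nu(w)\ \leq\ \gamma(w)\ \leq\ C\,\nu(w),$$
where $C$ depends on neither the word nor the alphabet. Thus the only obstacle to a small attractor is the obvious one. Our constant comes from Ramsey's theorem and is very large.

We also settle which infinite words have bounded $\gamma$ on their prefixes. Linearly recurrent words do \cite{SS}, and so do episturmian words \cite{Dv}. Restivo, Romana, and Sciortino \cite{RRS} showed that linear factor complexity is necessary but not sufficient, and looked for the missing condition; also see Cassaigne et al.\ \cite{CGRRSS}. Theorems~\ref{infinite} and~\ref{bispecial} give necessary and sufficient conditions, with no recurrence hypothesis.

Two earlier ideas lie behind the proof. Letting one position serve factors of very different lengths is the key to the bound for linearly recurrent words in \cite{SS}. Removing crossings from a covering problem, and then applying Dilworth's theorem \cite{Di}, is a method familiar from the work of Frank and Jord\'an \cite{FJ}.

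All factors are nonempty unless we say otherwise. We write $[i..j]$, $[i..j)$ and $(i..j]$ for closed and half-open intervals of integers.

\section{Covers and private positions}
\label{private}

The {\it cover\/} $\cov(f)$ of a factor $f$ is the set of positions that lie in an occurrence of $f$, and the cover of a set of factors is the union of their covers. A set of positions {\it hits\/} $f$ if it intersects $\cov(f)$. A {\it fractional attractor\/} of $w$ gives each position $z$ a weight $x(z)\geq0$, so that every cover has weight at least $1$. Let $\tau(w)$ be the least total weight of one. Clearly $\nu\leq\tau\leq\gamma$.

A set $B$ of factors is an {\it antichain\/} if no member is a factor of another. A position is {\it private\/} to $b\in B$ if it lies in $\cov(b)$ and in the cover of no other member. We call $B$ {\it irredundant\/} if every member has a private position. In this section we go from $\tau$ to an irredundant antichain, and from there to a packing.

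\begin{lemma}
\label{peel}
Every word $w$ has an irredundant antichain of size at least $\tau(w)$.
\end{lemma}

\begin{proof}
By linear programming duality there are integers $M\geq1$ and $y_f\geq0$, with $\sum_f y_f=M\tau$, such that at each position $z$ the {\it load\/} $\sum_{f:\,z\in\cov(f)}y_f$ is at most $M$. Repeat the following until $y=0$. In round $j$, let $A_j$ be the set of words that are minimal, in the factor order, among those with $y_f>0$. Choose an inclusion-minimal $B_j\subseteq A_j$ with $\cov(B_j)=\cov(A_j)$, and subtract $1$ from $y_f$ for each $f\in B_j$. Each $B_j$ is an irredundant antichain.

Suppose there are $t$ rounds. Every word of $A_{j+1}$ contains a word of $A_j$. Taking nested occurrences, we find a position that lies in $\cov(A_j)=\cov(B_j)$ for all $j$. Its load drops in every round, so $t\leq M$. Since $\sum_j|B_j|=M\tau$, some $B_j$ has size at least $\tau$.
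\end{proof}

Next we show that private positions can be recognized locally. We use the following observation. Fix $B$ and a position $z$, and consider the intervals that contain $z$ and contain private positions of at most $t$ members of $B$. Then
\begin{equation}
\label{twot}
\text{at most $2t$ members of $B$ have a private position in these intervals.}
\end{equation}
Indeed, such a member is among the first $t$ whose private positions we meet on walking right from $z$, or among the first $t$ on walking left.

\begin{lemma}
\label{cert}
Let $B$ be an irredundant antichain of a finite word $u$. For all but at most two $b\in B$, there is a factor $c_b$ of $u$ with the following property. In every finite or infinite word $v$, each occurrence of $c_b$ contains a position private to $b$, and contains private positions of at most three members of $B$. Hence each position of $v$ hits $c_b$ for at most six $b$.
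\end{lemma}

\begin{proof}
List the occurrences in $u$ of members of $B$ from left to right, as $J_1,\ldots,J_m$. None contains another, so both endpoints increase strictly. Discard the members occurring as $J_1$ and $J_m$. For any other $b$, choose a private position $q$. The occurrences containing $q$ are $J_i,\ldots,J_k$ for some $1<i\leq k<m$, and all are occurrences of $b$. Let $c_b$ run from the start of $J_{i-1}$ to the end of $J_{k+1}$.

Now take an occurrence of $c_b$ in $v$. The occurrences of members of $B$ inside it are the copies of $J_{i-1},\ldots,J_{k+1}$. Since $B$ is an antichain, any other occurrence intersects it only within the copy of $J_{i-1}$ or of $J_{k+1}$. So the copy of $q$ is private to $b$, and each private position inside belongs to $b$ or to the word of $J_{i-1}$ or $J_{k+1}$. The last assertion follows from \eqref{twot}.
\end{proof}

\begin{lemma}
\label{turan}
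If $N=\tau(w)-2>0$, then $\nu(w)\geq N^2/(N+132\gamma(w))$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{peel} and~\ref{cert} we have words $c_b$ for at least $N$ members $b$ of an irredundant antichain. Form a graph on these members, joining $b$ and $b'$ if $\cov(c_b)$ intersects $\cov(c_{b'})$. For each edge, the union of two overlapping occurrences of $c_b$ and $c_{b'}$ is a factor. Some occurrence of this factor contains a position $z$ of a fixed smallest attractor. That occurrence contains private positions of $b$ and $b'$, and of at most six members in all. By \eqref{twot}, each $z$ accounts for at most $\binom{12}{2}=66$ edges.

By Tur\'an's theorem, a graph with $N'\geq N$ vertices and at most $66\gamma$ edges has an independent set of size at least $N'^2/(N'+132\gamma)\geq N^2/(N+132\gamma)$. The corresponding words $c_b$ form a packing.
\end{proof}

It remains to prove that $\gamma=O(\tau)$. This takes the next three sections.

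\section{Light factors}
\label{light}

Fix $w$ and nonnegative weights $x(z)$ on its positions, with total $|x|$.

A {\it placed factor\/} $X$ is a factor of $w$ written on an interval $[l(X)..r(X)]$ of integers. We write $X\subseteq Y$ if $X$ is the restriction of $Y$ to a subinterval, and $X\tle Y$ if $l(X)\leq l(Y)$ and $r(X)\leq r(Y)$. An integer $s$ is a {\it shift\/} of $X$ if $X[y]=w[y+s]$ for all $y$ in the interval of $X$. Two placed factors {\it meet\/} if their intervals intersect and they have a common shift. Their union $X\cup Y$ is then a placed factor, whose shifts are the common shifts. Finitely many placed factors that meet pairwise have a common shift, because all of them are contained in the union of one that starts first and one that ends last.

A {\it token\/} of $X$ is a pair $(s,y)$, where $s$ is a shift of $X$ and $y\in[l(X)..r(X)]$. It has {\it location\/} $y$, {\it position\/} $y+s$, and weight $x(y+s)$. Let $\mu_X J$ be the weight of the tokens of $X$ located in the set $J$, and let $\mu(X)$ be the weight of all its tokens. Extending a factor can only remove shifts, so
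$$\mu_Y J\leq\mu_X J\qquad\text{if $X\subseteq Y$ and $J\subseteq[l(X)..r(X)]$.}$$
We use this inequality without further mention.

A set $\cA$ of factors is {\it closed\/} if $X\cup Y\in\cA$ whenever $X,Y\in\cA$ are placed so that they meet. Here is our goal.

\begin{proposition}
\label{step}
There are absolute constants $\eta>0$ and $C_0$ with the following property. Suppose that $\cA$ is closed and $\mu(f)\geq1$ for all $f\in\cA$. Then some set of at most $C_0|x|$ positions hits every $f\in\cA$ with $\mu(f)\leq1+\eta$.
\end{proposition}

Fix such an $\cA$, and call $f\in\cA$ {\it light\/} if $\mu(f)\leq1+\eta$. By Ramsey's theorem, choose $K$ so that every $5$-coloring of the pairs from a $K$-element set has a monochromatic set of size $4$. The constants implied by $O(\eta)$ may depend on $K$, but on nothing else. We make only finitely many such estimates, and we take $\eta$ so small that all of them are below $1/4$.

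The {\it distance\/} between two placed factors is the weight of the symmetric difference of their sets of tokens. It satisfies the triangle inequality. Two placed members $X,Y$ of $\cA$, each of weight $1+O(\eta)$, are {\it close\/} if their distance is $O(\eta)$. We need three facts.
\begin{itemize}
\item If $X$ and $Y$ are close, then they share a token and hence meet. Also $\mu_XJ=\mu_YJ+O(\eta)$ for every $J$.
\item If $X$ and $Y$ are close, then $X\cup Y$ is close to both. Indeed, its tokens include the common tokens of $X$ and $Y$, and each is a token of $X$ or of $Y$.
\item Suppose that $X,Y\in\cA$ have weight $1+O(\eta)$ and meet, and that $X\cup Y$ has weight $O(\eta)$ outside their overlap. Then they are close. Indeed, $\mu(X\cup Y)\geq1$, and the tokens of $X\cup Y$ located in the overlap belong to both.
\end{itemize}

\begin{lemma}
\label{self}
A light placed factor is not close to a nonzero translate of itself.
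\end{lemma}

\begin{proof}
Let $f$ be light. Let $V$ be a longest word of $\cA$ that is entirely covered by the occurrences of $f$ inside it. Two overlapping occurrences of $V$ would give a longer such word. So the occurrences of $V$ are disjoint, and $\cov(f)$ has weight at least $\mu(V)\geq1$.

Let $n(z)$ be the number of occurrences of $f$ containing $z$, so that $\mu(f)=\sum_z n(z)x(z)$. Suppose that $f$ and its translate by $p>0$ share a token with shift $s$ and position $z$. Then $s$ and $s+p$ both give occurrences of $f$ containing $z$. For each $z\in\cov(f)$ there are at most $n(z)-1$ such $s$. So the shared tokens weigh at most $\mu(f)-1\leq\eta$.
\end{proof}

We now mark off a little weight at each end of a light placed factor $f$. Let $\alpha(f)$ be the largest $p\in[l(f)..r(f)]$ such that
$$\mu_V[l(V)..p)\leq10\eta\quad\text{for some $V\in\cA$ with $V\supseteq f$ and $r(V)=r(f)$.}$$
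Let $\beta(f)$ be the smallest $p\in[l(f)..r(f)]$ such that
$$\mu_V(p..r(V)]\leq100\eta\quad\text{for some $V\in\cA$ with $V\supseteq f$ and $l(V)=l(f)$.}$$
Allowing $V\neq f$ is what makes part (b) of the next lemma hold exactly.

\begin{lemma}
\label{ends}
Let $f$ and $g$ be light placed factors.
\begin{itemize}
\item[(a)] We have
\begin{align*}
\mu_f[l(f)..\alpha(f))&\leq11\eta, & \mu_f[l(f)..\alpha(f)]&>10\eta,\\
\mu_f(\beta(f)..r(f)]&\leq101\eta, & \mu_f[\beta(f)..r(f)]&>100\eta.
\end{align*}
\item[(b)] If $f$ and $g$ are close and $f\tle g$, then $\alpha(f)\leq\alpha(g)$ and $\beta(f)\leq\beta(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat $\alpha$; the argument for $\beta$ is the mirror image. Let $V$ be a witness for $\alpha(f)$. Its tokens located in $[\alpha(f)..r(f)]$ weigh at least $1-10\eta$, and they are tokens of $f$. This gives the first inequality in (a). The second follows from the maximality of $\alpha(f)$, on taking $V=f$; it is trivial if $\alpha(f)=r(f)$.

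For (b), we may assume $\alpha(f)\geq l(g)$. Each of $V$ and $g$ shares more than half the weight of $f$, so $V$ meets $g$. Then $V\cup g$ lies in $\cA$, ends at $r(g)$, and has weight at most $10\eta$ to the left of $\alpha(f)$. Hence $\alpha(g)\geq\alpha(f)$.
\end{proof}

\section{Boxes}

Many light factors may be almost the same, so we gather them into groups. Call a pair $(a,b)$ of light placed factors {\it linked\/} if they meet and
$$a\tle b,\qquad l(b)\leq\alpha(a),\qquad\beta(b)\leq r(a).$$
For example, $(f,f)$ is linked. The {\it box\/} of a linked pair consists of the placed factor $U=a\cup b$ and the two intervals
$$L=[l(a)..\alpha(b)],\qquad R=[\beta(a)..r(b)].$$
Its {\it members\/} are the light $f\subseteq U$ with $l(f)\in L$ and $r(f)\in R$. They include $a$ and $b$. Applying Lemma~\ref{ends}(a) to both $a$ and $b$ gives
\begin{equation}
\label{margins}
\mu_U[l(a)..\alpha(b))\leq22\eta,\qquad\mu_U(\beta(a)..r(b)]\leq202\eta.
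\end{equation}
So $U$ has weight at least $1-224\eta$ in $[\alpha(b)..\beta(a)]$. This interval is therefore nonempty, and every member contains it. It follows that the members and $U$ are pairwise close.

We choose boxes greedily. Call a light word {\it free\/} if no placement of it is a member of a box already chosen. While a free word exists, choose a linked pair of free words whose union is as long as possible. At the end, every light word is a member of a chosen box. Boxes, like factors, may be translated at will.

Consider some distinct chosen boxes, numbered in the order of choice and placed so that the $U_i$ are pairwise close. For $i<j$ the word $U_j$ is no longer than $U_i$. So the pair has exactly one of three {\it types}: {\it nested\/} if $U_j\subseteq U_i$, {\it leftward\/} if $U_j$ starts and ends strictly before $U_i$ does, and {\it rightward\/} if it starts and ends strictly after.

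\begin{lemma}
\label{four}
There are no four such boxes for which the $L_i$ intersect pairwise, the $R_i$ intersect pairwise, and all pairs have the same type.
\end{lemma}

\begin{proof}
Suppose there are. All the $a_i$ and $b_i$ are pairwise close, so Lemma~\ref{ends}(b) applies to them. In the nested and leftward cases we have $r(b_j)\in R_i$ for $i<j$. Since $b_j$ was still free after box $i$ was chosen,
\begin{equation}
\label{outside}
l(b_j)\notin L_i\qquad(i<j).
\end{equation}

Suppose the type is nested. For $i<j$, \eqref{outside} gives $\alpha(b_i)<l(b_j)\leq\alpha(a_j)$. Hence $a_j\tle b_i$ is false. As $r(a_j)\leq r(b_i)$, we get $l(a_j)>l(b_i)$. But then $l(a_3)>l(b_2)>\alpha(b_1)$, so $L_1$ and $L_3$ are disjoint, a contradiction.

Suppose the type is leftward. For $i<j$ we have $a_j\tle b_i$, and so $l(b_j)\leq\alpha(a_j)\leq\alpha(b_i)$. Now \eqref{outside} gives $l(b_j)<l(a_i)$. For $2\leq j<k$ it follows that
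$$l(b_k)<l(a_j)\leq l(b_j)<l(a_1)\leq\alpha(b_k),$$
where the last inequality holds because $L_1$ intersects $L_k$. Thus $b_k\tle b_j$, and $b_k\cup b_j$ is longer than $U_j$. Both words were free when box $j$ was chosen, so $(b_k,b_j)$ is not linked. The only condition that can fail is the last, and therefore
\begin{equation}
\label{unlinked}
r(b_k)<\beta(b_j)\qquad(2\leq j<k).
\end{equation}
In particular $r(b_3)<\beta(b_2)\leq r(a_2)$, so $b_3\tle a_2$. Since $R_2$ intersects $R_4$, we get $\beta(b_3)\leq\beta(a_2)\leq r(b_4)$. This contradicts \eqref{unlinked}.

The rightward case is the mirror image, with $a,b$ interchanged and $\alpha,\beta$ interchanged.
\end{proof}

\section{Chains}

For each member $f$ of a chosen box, let $D$ be the union of all members of that box that end at or before $r(f)$. Give $D$ the {\it mark\/} $m(D)=\alpha(b)$, and call the marked word a {\it request}. It is the union of $f$ and one more member, so it lies in $\cA$ and is close to $U$. In particular, $D$ has weight $O(\eta)$ to the left of its mark. Any position between the mark and the right end of an occurrence of $D$, inclusive, hits $f$.

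We identify requests that differ by a translation, and for each request we fix one box that it comes from. Write $E\preceq D$ if $E$ can be placed so that $E\subseteq D$ and $m(E)\geq m(D)$. This is a partial order. One position serves a whole chain: take nested occurrences as in the definition, and use the mark of the smallest. By Dilworth's theorem, the requests split into as many chains as the size of a largest antichain. So Proposition~\ref{step} follows from the next lemma.

\begin{lemma}
\label{width}
Every antichain $\cD$ of requests has size at most $4K|x|/\eta$.
\end{lemma}

\begin{proof}
All requests in this proof belong to $\cD$. If two placed requests $D,E$ have a common shift, then incomparability shows that
\begin{equation}
\label{anti}
\text{we cannot have both $m(D)<l(E)$ and $r(E)\leq r(D)$.}
\end{equation}
Order placed requests by their right ends, breaking ties by their left ends. The words ``first'', ``precede'' and ``between'' refer to this order. Two placed requests with a common shift and the same interval are comparable, and hence equal.

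Among the placed requests that meet $D$ and precede it, choose a last one, if there is any, and call it $\pi D$. We make this choice commute with translation. Then
\begin{equation}
\label{between}
\text{no placed request having a common shift with $D$ lies strictly between $\pi D$ and $D$.}
\end{equation}

\medskip\noindent{\it Step 1: weight on the left.}
Assign each position $z$ of $w$ to the first occurrence of a request that starts to the right of $z$, if there is one. Let $\lambda(D)$ be the weight of the positions assigned to occurrences of $D$. Then $\sum_{D\in\cD}\lambda(D)\leq|x|$.

Suppose that $D_i=\pi D_{i+1}$ for $1\leq i<k$, that $X\supseteq D_k$, and that $X,D_1,\ldots,D_k$ have a common shift. We claim that
\begin{equation}
\label{left}
\mu_X[m(D_1)..l(D_k))\ \leq\ \lambda(D_2)+\cdots+\lambda(D_k).
\end{equation}
Take a token $(s,y)$ counted on the left. Its position is assigned to some occurrence, since the translate of $D_k$ by $s$ is a candidate. Let $E$ be that occurrence, translated by $-s$. Then $l(E)>y$, and $E$ does not come after $D_k$. So $E\subseteq X$, and $E$ has a common shift with all the $D_i$. By \eqref{anti} we have $r(E)>r(D_1)$, and so by \eqref{between} we have $E=D_i$ for some $i\geq2$. Given $i$, the position of the token determines $s$. This proves \eqref{left}.

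\medskip\noindent{\it Step 2: rich and plain requests.}
Call $D$ {\it right-rich\/} if $\pi D$ does not exist or $\mu_D(r(\pi D)..r(D)]\geq\eta$. Consider a token $(s,y)$ of $D$ with $y>r(\pi D)$, or any token if $\pi D$ does not exist. The translate of $D$ by $s$ is then the first occurrence of a request that contains the position $y+s$. So these tokens, over all $D$, have distinct positions. Hence at most $|x|/\eta$ requests are right-rich.

Call $D$ {\it left-rich\/} if $\pi D$ exists and $\mu_{D\cup\pi D}[m(\pi D)..l(D))\geq\eta$. By \eqref{left} with $k=2$, at most $|x|/\eta$ requests are left-rich. Call the remaining requests {\it plain}.

A plain request $D$ is close to $\pi D$. To see this, we bound the weight of $D\cup\pi D$ outside the overlap. On the right it is less than $\eta$. If $l(\pi D)\leq l(D)$, the part on the left has weight $O(\eta)$ before $m(\pi D)$, and less than $\eta$ from there on. Otherwise $\pi D$ lies properly inside $D$. Incomparability then gives $l(\pi D)\leq m(\pi D)<m(D)$, so the part on the left again has weight $O(\eta)$.

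The map $\pi$ is injective on plain placed requests. For if $\pi D=\pi E$, then $D$ and $E$ are close, and by \eqref{between} neither precedes the other.

A {\it window\/} is a sequence $D_1,\ldots,D_K$ of placed requests, with $D_i=\pi D_{i+1}$ and $D_2,\ldots,D_K$ plain. By injectivity, any one term and its index determine the window. Starting at a request and applying $\pi$ repeatedly, we either reach a rich request within $K-2$ steps or complete a window. By injectivity again, the first outcome occurs for at most $2K|x|/\eta$ requests. It remains to show that there are at most $2K|x|/\eta$ windows, up to translation.

\medskip\noindent{\it Step 3: two kinds of windows.}
Fix a window, and place the box $(U_i,L_i,R_i)$ of $D_i$, with its linked pair $(a_i,b_i)$, along with $D_i$. All the words $D_i,U_i,a_i,b_i$ are pairwise close, so they have a common shift. We claim that at least one of the following holds.
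\begin{itemize}
\item[(L)] $\lambda(D_1)+\cdots+\lambda(D_K)\geq\eta$.
\item[(R)] There are an index $i$ and a union $X$ of two of the words $U_j,D_j$ $(1\leq j\leq K)$, such that $X\supseteq D_i$, $r(X)\leq r(D_K)$, and $\mu_X(r(D_i)..r(X)]\geq\eta$.
\end{itemize}
Suppose both fail. The $K$ boxes are distinct chosen boxes. Indeed, two requests from the same placement of one box are comparable, and two different placements of one box are excluded by Lemma~\ref{self}.

Give a pair of these boxes the first color if their intervals $L$ are disjoint. Otherwise give it the second color if their intervals $R$ are disjoint. Otherwise color it by its type. There is a monochromatic set of size $4$, and by Lemma~\ref{four} it has the first or second color.

In the first case, take three of its boxes with $L_i,L_j,L_k$ in order from left to right. By \eqref{anti} we have $r(D_i)<r(D_j)<r(D_k)$, so $i<j<k$. By Lemma~\ref{ends}(a), $b_j$ has weight more than $10\eta$ in $L_j$, and $L_j\subseteq[m(D_i)..l(D_k))$. If $r(b_j)\geq r(D_k)$, then $b_j\supseteq D_k$, and \eqref{left} with $X=b_j$ gives (L). So $r(b_j)<r(D_k)$. Put $X=U_j\cup D_k$. Since (L) fails, \eqref{left} shows that $X$ has weight less than $\eta$ before $l(D_k)$. Since (R) fails, it has weight less than $\eta$ after $r(D_j)$. So it has weight more than $1-2\eta$ in $[l(D_k)..r(D_j)]$. This interval lies in $b_j$ and is disjoint from $L_j$. Thus $\mu(b_j)>1+8\eta$, although $b_j$ is light.

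In the second case, take three boxes with $R_i,R_j,R_k$ in order from left to right, and put $X=U_i\cup U_j$. Then $r(X)<r(D_k)$. Since (R) fails, $X$ has weight less than $\eta$ after $r(D_i)$. Let $m=\max(m(D_i),m(D_j))$. As $L_i$ intersects $L_j$, \eqref{margins} shows that $X$ has weight at most $44\eta$ before $m$. So it has weight more than $1-45\eta$ in $[m..r(D_i)]$, an interval that lies in $b_j$. By Lemma~\ref{ends}(b) we have $\beta(b_j)\geq\beta(a_j)>r(D_i)$, so $b_j$ also has weight more than $100\eta$ after $r(D_i)$. Thus $\mu(b_j)>1+55\eta$, again a contradiction. The claim is proved.

\medskip\noindent{\it Step 4: counting windows.}
Each request is the $i$th term of at most one window, for each $i$. So at most $K|x|/\eta$ windows satisfy (L).

For each window satisfying (R), fix $i$ and $X$, and take the tokens of $X$ located after $r(D_i)$. We show that each position $z$ of $w$ is the position of at most $K$ of these tokens, over all windows. It follows that at most $K|x|/\eta$ windows satisfy (R), which finishes the proof.

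For each such token with position $z$, translate its window so that the token has shift $0$ and location $z$. Different tokens give different placed windows. Take two of them: $D_1,\ldots,D_K$ with $i$ and $X$, and $E_1,\ldots,E_K$ with $j$ and $Y$. Then $X$ and $Y$ meet, and
$$r(D_i)<z\leq r(D_K),\qquad r(E_j)<z\leq r(E_K).$$
We may assume $l(X)\leq l(Y)$. Then $E_j\subseteq X$, so $E_j$ has a common shift with $D_K$. By \eqref{anti} we get $l(Y)\leq l(E_j)\leq m(D_K)$. Since $X$ is close to $D_K$, it has weight $O(\eta)$ before $l(Y)$. Since $X$ is close to $D_i$ and $Y$ is close to $E_j$, both have weight $O(\eta)$ after $z$. So $X\cup Y$ has weight $O(\eta)$ outside the overlap, and $X$ is close to $Y$.

Hence all terms of both windows are pairwise close, and have a common shift. Let $D$ and $E$ be the first terms of the two windows that end at or after $z$. Then $\pi D$ and $\pi E$ end before $z$, so \eqref{between} forces $D=E$. All the placed windows under consideration therefore contain one and the same placed request, and there are at most $K$ of them.
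\end{proof}

\section{Back to packings}

We can now prove the main result.

\begin{theorem}
\label{main}
There is an absolute constant $C$ such that $\nu(w)\leq\gamma(w)\leq C\nu(w)$ for every finite word $w$.
\end{theorem}

\begin{proof}
Let $x$ be a fractional attractor of weight $\tau$, and let $\cA$ be the set of all factors. This set is closed, and $\mu\geq1$ on it. Apply Proposition~\ref{step}, and delete from $\cA$ all words that are hit. The remaining set is closed, because a position that hits $X\cup Y$ also hits $X$ or $Y$. Its words have $\mu>1+\eta$. So we may replace $x$ by $x/(1+\eta)$ and repeat.

A word that survives $t$ rounds had original weight more than $(1+\eta)^t$, so the process ends. The positions chosen form an attractor, and hence
$$\gamma\ \leq\ C_0\tau\sum_{t\geq0}(1+\eta)^{-t}\ =\ C_1\tau$$
for an absolute constant $C_1$. If $\gamma\geq4C_1$, then $\tau-2\geq\gamma/(2C_1)$, and Lemma~\ref{turan} gives $\nu\geq\gamma/(532C_1^2)$. Otherwise $\gamma\leq4C_1\nu$, since $\nu\geq1$ when $w$ is nonempty.
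\end{proof}

\begin{remark}
The proof finds, in polynomial time, an attractor and a packing whose sizes are within a constant factor, so each certifies that the other is nearly optimal. For a word of length $n$ there are $O(\log n)$ rounds, since $\mu\leq n^2$ at the start. Each round involves polynomially many linked pairs and requests, and its chains come from a bipartite matching. In Lemma~\ref{peel} we subtract the least $y_f$ on $B_j$ all at once. For comparison, the set cover algorithm of \cite{KP} has ratio $O(\log n)$.
\end{remark}

\section{Infinite words}

Let $\bx$ be an infinite word over a finite alphabet $\Sigma$. Covers and private positions are now taken in $\bx$. Consider four quantities, each possibly infinite:
\begin{itemize}
\item $\gamma_{\rm pre}(\bx)$, the supremum of $\gamma$ over the prefixes of $\bx$;
\item $\gamma_{\rm fac}(\bx)$, the supremum of $\gamma$ over the factors of $\bx$;
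\item $\kappa(\bx)$, the least $k$ such that every finite set of factors can be hit by $k$ positions of $\bx$;
\item $\iota(\bx)$, the supremum of the sizes of the finite irredundant antichains of $\bx$.
\end{itemize}

\begin{theorem}
\label{infinite}
These four quantities are within absolute constant factors of each other. In particular, the prefixes of $\bx$ have attractors of bounded size if and only if the irredundant antichains of $\bx$ have bounded size.
\end{theorem}

\begin{proof}
Clearly $\kappa\leq\gamma_{\rm pre}\leq\gamma_{\rm fac}$. A finite irredundant antichain of $\bx$ is also one of a long prefix $u$. Lemma~\ref{cert}, with $v=\bx$, then gives $\iota\leq6\kappa+2$.

Finally, let $u$ be a factor of $\bx$. By Theorem~\ref{main} it has a packing of size at least $\gamma(u)/C$, and a packing is an irredundant antichain. By Lemma~\ref{cert}, all but at most two of its members have private positions in $\bx$. So $\gamma_{\rm fac}\leq C(\iota+2)$.
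\end{proof}

To bound the attractors of all prefixes, then, we no longer have to construct them. Here are two examples. The hypothesis in (a) is akin to Lenz's positivity of quasiweights \cite{Le}.

\begin{corollary}
\leavevmode
\begin{itemize}
\item[(a)] If the cover of every factor of $\bx$ has lower density at least $\epsilon>0$, then $\gamma_{\rm fac}(\bx)=O(1/\epsilon)$.
\item[(b)] If $\bx$ is the natural coding of a dense orbit of an exchange $T$ of $d$ intervals, then $\gamma_{\rm fac}(\bx)=O(d)$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) In Lemma~\ref{cert} each position lies in at most six of the sets $\cov(c_b)$. Hence $\iota\leq6/\epsilon+2$.

(b) Take the intervals closed on the left. The points whose coding begins with a factor $f$ form an interval $[s,t)$, and $T^i s$ is one of the $d$ left endpoints for some $0\leq i<|f|$. Code the orbits of these endpoints from time $-n$ to time $n$. The $d$ resulting words occur in $\bx$, and the central positions of one occurrence of each hit all factors of length at most $n$. Hence $\kappa\leq d$.
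\end{proof}

Part (a) gives the bound $O(\mathbf R)$ for a linearly recurrent word with recurrence constant $\mathbf R$. The bound in \cite{SS} is $O(\mathbf A\log\mathbf R)$, where $\mathbf A$ is the appearance constant, and in terms of $\mathbf R$ alone this is $O(\mathbf R\log\mathbf R)$.

\section{Bispecial factors}

We finish with a criterion that mentions only the set of factors. Recall that a factor is {\it left special\/} if it occurs preceded by two different letters, and {\it right special\/} if it occurs followed by two different letters. Call a factor $aub$, with $a,b\in\Sigma$ and $u$ possibly empty, {\it essential\/} if $ub$ is left special and $au$ is right special. The word $u$ is then bispecial. The reduction to such factors in the first paragraph of the proof is the reduction to minimal substrings used by Bannai et al.\ \cite{BGIKKN}.

\begin{theorem}
\label{bispecial}
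Let $h$ be the supremum of the sizes of the antichains of essential factors of $\bx$, and let $\kappa=\kappa(\bx)$. Then
$$\kappa\leq h+2|\Sigma|\qquad\text{and}\qquad h\leq2\kappa(24\kappa+1).$$
Hence the prefixes of $\bx$ have attractors of bounded size if and only if the essential factors form a finite union of chains in the factor order.
\end{theorem}

\begin{proof}
The last sentence follows from the inequalities, Theorem~\ref{infinite}, and Dilworth's theorem, which also holds for infinite posets of finite width \cite{Di}. For the first inequality, take a finite set of factors. If one of them is $av$, with $v$ nonempty and every occurrence of $v$ preceded by the letter $a$, then $\cov(v)\subseteq\cov(av)$, and we replace $av$ by $v$. We do the same on the right. In the end each word is a letter, is essential, or has the form $av$ with $v$ a prefix of $\bx$. These words lie in at most $h+2|\Sigma|$ chains, and one position hits each chain.

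For the second inequality we use placed factors of $\bx$, and the following observation.
\begin{itemize}
\item[($*$)] Suppose that some placed factors lie in an interval $[y..y+2\ell]$, where $\ell\geq1$, and that none meets a translate of another by an amount $q$ with $|q|\leq\ell/4$. Then there are at most $8\kappa$ of them.
\end{itemize}
Indeed, if one position hits two of them, then it does so at locations more than $\ell/4$ apart.

Let $A$ be a finite antichain of essential factors. Some position $z$ lies in occurrences $[l_i..r_i]$ of at least $|A|/\kappa$ different members of $A$. By symmetry, it is enough to show that at most $24\kappa+1$ of these satisfy $z-l_i\leq r_i-z$. Keep only those, and let $\ell=\min_i(r_i-z)\geq1$. The $l_i$ are distinct. They are all at least $z-\ell$, since the occurrence that ends first also starts first.

For $l_i<e\leq r_i$, the word $\bx(l_i..e]$ is left special. So there is a placed factor $g_i(e)$ on $[l_i..e]$ that differs from $\bx$ exactly at $l_i$. For fixed $e\geq z+\ell$, no two of these meet as they stand. If two meet after one is translated by $q$, with $0<|q|\leq(e-z)/4$, then $\bx(z..e]$ has period $|q|$. By ($*$) we are done unless the least period $p$ of $\bx(z..z+\ell]$ is at most $\ell/4$. In that case, let $[s..t]$ be the maximal interval containing $(z..z+\ell]$ on which $\bx$ has period $p$, where $t=\infty$ is allowed. At most one occurrence has $l_i=s-1$. The others fall into three classes, and we apply ($*$) to each.
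\begin{itemize}
\item Those with $r_i>t$. Use $g_i(e)$ with $e=t+1$. A period $q\leq(e-z)/4$ of $\bx(z..e]$ would give $\bx[e]=\bx[e-q]=\bx[e-q-p]=\bx[e-p]$, contrary to the choice of $t$.
\item Those with $l_i<s-1$. Use $g_i(z+\ell)$. Each has period $p$ on $[s..z+\ell]$ and different letters at $s-1$ and $s-1+p$. A translation by $0<q\leq\ell/4$ moves these two letters into the periodic part of the other word, so the words do not meet.
\item Those inside $[s..t]$. Since $A$ is an antichain, their $l_i$ are distinct modulo $p$. Move each $g_i(l_i+4p)$ to $[0..4p]$. These words are distinct, by the minimality of $p$. Each has period $p$ on $[1..4p]$ and different letters at $0$ and $p$. As in the previous class, ($*$) applies, now with $4p$ in place of $\ell$.
\end{itemize}
Each class has at most $8\kappa$ members, which gives the bound $24\kappa+1$.
\end{proof}

\begin{thebibliography}{99}

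\bibitem{BGIKKN}
H. Bannai, K. Goto, M. Ishihata, S. Kanda, D. K\"oppl, and T. Nishimoto.
Computing NP-hard repetitiveness measures via MAX-SAT.
In {\it ESA 2022}, LIPIcs, Vol.~244, 2022.

\bibitem{CGRRSS}
J. Cassaigne, F. Gheeraert, A. Restivo, G. Romana, M. Sciortino, and M. Stipulanti.
New string attractor-based complexities for infinite words.
{\it J. Combin. Theory Ser. A} {\bf 208} (2024), 105936.

\bibitem{CEKNP}
A. R. Christiansen, M. B. Ettienne, T. Kociumaka, G. Navarro, and N. Prezza.
Optimal-time dictionary-compressed indexes.
{\it ACM Trans. Algorithms} {\bf 17} (2021), Article 8.

\bibitem{Di}
R. P. Dilworth.
A decomposition theorem for partially ordered sets.
{\it Ann. of Math.} {\bf 51} (1950), 161--166.

\bibitem{Dv}
L. Dvo\v{r}\'akov\'a.
String attractors of episturmian sequences.
arXiv:2211.01660, 2022.

\bibitem{FJ}
A. Frank and T. Jord\'an.
Minimal edge-coverings of pairs of sets.
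{\it J. Combin. Theory Ser. B} {\bf 65} (1995), 73--110.

\bibitem{KP}
D. Kempa and N. Prezza.
At the roots of dictionary compression: string attractors.
In {\it STOC 2018}, ACM, 2018, pp.~827--840.

\bibitem{KNP}
T. Kociumaka, G. Navarro, and N. Prezza.
Towards a definitive measure of repetitiveness.
In {\it LATIN 2020}, Springer, 2020, pp.~207--219.

\bibitem{Le}
D. Lenz.
Uniform ergodic theorems on subshifts over a finite alphabet.
{\it Ergodic Theory Dynam. Systems} {\bf 22} (2002), 245--255.

\bibitem{MRRRS}
S. Mantaci, A. Restivo, G. Romana, G. Rosone, and M. Sciortino.
String attractors and combinatorics on words.
arXiv:1907.04660, 2019.

\bibitem{RRS}
A. Restivo, G. Romana, and M. Sciortino.
String attractors and infinite words.
arXiv:2206.00376, 2022.

\bibitem{SS}
L. Schaeffer and J. Shallit.
String attractors for automatic sequences.
arXiv:2012.06840, 2020.

\end{thebibliography}

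\end{document}
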